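\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\Fl}{\mathrm{Fl}_{\geq 0}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Arg}{Arg}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{RHproblem}[theorem]{RH problem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Miura correspondence in every order]{The Miura correspondence for the ``good'' Boussinesq equation and the Gelfand--Dickey hierarchies}
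\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charlier and Lenells derived a Miura transformation for the ``good'' Boussinesq equation by passing from a regular $3\times3$ Riemann--Hilbert problem to a singular one. They assumed that the regular problem is solvable and that the reflection coefficients take their generic values at the origin. We extend this correspondence to Lax operators of every order $n$, remove the genericity assumption, and prove the converse. We also show that both problems are solvable everywhere when the reflection coefficients are compatible at the origin and of modulus less than one away from it. For real Schwartz coefficients, the range of the Miura map consists exactly of the solitonless operators, and we determine all its fibers. The generic fiber is a closed ball of dimension $n(n-1)/2$. For the Boussinesq equation every nonempty fiber is a point, an arc, or a three-dimensional ball.
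\end{abstract}

\maketitle

\section{Introduction}
Up to a shift and a rescaling, the ``good'' Boussinesq equation $u_{tt}-u_{xx}+(u^2)_{xx}+u_{xxxx}=0$ arises by eliminating $w$ from the integrable system \cite{Z}
\begin{equation}\label{bsq}
u_t=w_x,\qquad w_t+\tfrac13u_{xxx}+\tfrac43(u^2)_x=0.
\end{equation}
Charlier and Lenells \cite{CL} showed that each solution of
\begin{equation}\label{mbsq}
i\mathsf q_t-\tfrac1{\sqrt3}\mathsf q_{xx}+2\sqrt3\,\bar{\mathsf q}\bar{\mathsf q}_x=0
\end{equation}
produces a solution of \eqref{bsq} with $u=-\frac92|\mathsf q|^2-3\re(e^{2\pi i/3}\mathsf q_x)$. Their main theorem lifts this map to Riemann--Hilbert (RH) problems: from the solution $m$ of a regular problem for \eqref{mbsq} it builds the solution $M$ of a singular problem for \eqref{bsq}. It assumes that $m$ exists and that the reflection coefficients satisfy $r_1(0)=e^{2\pi i/3}$ and $r_2(0)=1$. This leaves four questions. When does $m$ exist? Can it be recovered from $M$? What happens for other values at the origin? Which other solutions of \eqref{mbsq} have the same image?

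We answer these questions for operators
\begin{equation}\label{L}
L=\partial^n+u_{n-2}\partial^{n-2}+\dots+u_0,\qquad \partial=\partial_x,
\end{equation}
of any order $n\ge2$ with real coefficients. Fix an integer $p\geq2$ not divisible by $n$. The corresponding Gelfand--Dickey flow is
\begin{equation}\label{GD}
L_t=[B,L],\qquad B=(L^{p/n})_+ .
\end{equation}
The \emph{Miura transform} of a real-valued $q=(q_1,\dots,q_n)$ with $\sum q_a=0$ is
\begin{equation}\label{miura}
L=A_n,\qquad\text{where } A_a=(\partial-q_a)\cdots(\partial-q_1),\quad A_0=1.
\end{equation}
The modified flow is
\begin{equation}\label{mGD}
\partial_tq_a=(\partial-q_a)B_{a-1}-B_a(\partial-q_a),\qquad B_a=(A_aL^{p/n}A_a^{-1})_+ .
\end{equation}
For $n=3$ and $p=2$, the flows \eqref{GD} and \eqref{mGD} are \eqref{bsq} and \eqref{mbsq}; see Section \ref{bsqsec}.

Our main result, Theorem \ref{mainth}, is a two-way correspondence between the RH problems for \eqref{GD} and \eqref{mGD}, together with an existence theorem. It leads to the following statement, whose terms are defined in Section \ref{mainsec}.

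\begin{theorem}[Range and fibers of the Miura map]\label{introth}
An operator \eqref{L} with real Schwartz coefficients is the Miura transform of a smooth function on $\R$ if and only if it is solitonless. In that case the singular RH problem gives a global Schwartz class solution of \eqref{GD} with this initial value. The smooth solutions of \eqref{mGD} on $\R^2$ that are mapped to it correspond bijectively to the factorizations $h=gg'$ of a certain $n\times n$ matrix $h$ into two totally nonnegative lower unitriangular matrices. For generic solitonless $L$ they form a closed ball of dimension $n(n-1)/2$.
\end{theorem}

The proofs rest on a reformulation. Because the coefficients are real, the $n\times n$ jump condition is equivalent to a scalar condition that is only real-linear, and the argument principle applies to it. The difficulty is at the origin, where the scalar condition degenerates for generic data. We control it by comparison with the Szeg\H{o} recursion.

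\subsection{Background}
For $n=2$ the relation between the two RH problems goes back to Fokas and Its \cite{FI}, and \cite{CL} treats both directions in that case. Since \cite{CL}, similar correspondences have been found for the Hirota--Satsuma \cite{WZZ} and Sawada--Kotera \cite{WZ} equations, again with third-order Lax operators. The singular problem for \eqref{bsq} was constructed in \cite{CL22} for generic solitonless data, assuming that the solution of \eqref{bsq} exists. Scattering theory for general $n$ is developed in \cite{BDT}. The vanishing lemma there uses selfadjointness, which we do not have.

The algebra behind \eqref{miura} and \eqref{mGD} is classical \cite{FG,KW}, as is the construction of $q$ from Wronskians \cite{GRUW}. Sattinger and Szmigielski \cite{SS} obtained both flows from factorization problems on a circle, for operators whose wave functions are analytic at infinity. Their solutions are meromorphic in $x$, and real poles are not excluded.

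Kappeler, Perry, Shubin and Topalov \cite{KPST} found the range of the Miura map for $n=2$ and showed that a nonempty fiber is a point or a segment. Karp \cite{Karp} characterized totally nonnegative flags of polynomials by the absence of positive zeros of their Wronskians. Lemma \ref{poslemma} is a variable-coefficient relative of his theorem, and it contains a known property of Hartman's principal solutions \cite{H}. We also borrow the use of the argument principle for real-linear conjugation problems, due to Bojarski and Mikhailov (see \cite{Lit}), and the replacement of jumps by a $\bar\partial$-equation (see \cite{MM}).

\subsection{Outline of the paper}
Section \ref{mainsec} states the results. Section \ref{scalarsec} treats the scalar form of the jump condition and Section \ref{vansec} proves the vanishing lemma. The three theorems are proved in Sections \ref{proofsec}--\ref{fibersec}. Section \ref{bsqsec} returns to the Boussinesq equation and gives examples. Appendix \ref{app} lists the facts from direct scattering that we use.

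\section{Main results}\label{mainsec}
Let $\omega=e^{2\pi i/n}$ and $\theta(z)=xz+tz^p$, and put
$$J=\diag(\omega,\omega^2,\dots,\omega^n),\qquad E=e^{\theta(kJ)},\qquad \nu_a=(\omega^a,\omega^{2a},\dots,\omega^{na}).$$
Let $P(k)$ be the matrix with rows $k^{a-1}\nu_a$, $1\le a\le n$, and let $\cA$ be the cyclic shift $\cA e_j=e_{j+1}$. The contour $\Gamma=\{k:k^n\in\R\}$ consists of $2n$ rays, oriented outwards. Set
$$\Sigma_j=\Big\{z\ne0:|\arg z|=\tfrac{\pi(n-j)}n\Big\},\qquad S_j=\Big\{z\neq0:\tfrac{\pi(n-j)}n<|\arg z|<\tfrac{\pi(n-j+1)}n\Big\}.$$
A point $z$ lies in $S_j$ when it has the $j$th smallest real part among the $n$th roots of $z^n$. For $1\le j\le n-1$, the two rays of $\Sigma_j$ separate $S_j$ from $S_{j+1}$.

The spectral data consist of one function $\rho$ on $\Sigma_1\cup\dots\cup\Sigma_{n-1}$. Throughout, ``rapidly decreasing'' refers to a function together with all its derivatives.

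\begin{assumption}\label{ass}
On each ray, $\rho$ is smooth up to the origin and rapidly decreasing. Moreover, $\rho(\bar z)=\overline{\rho(z)}$.
\end{assumption}

For $k\in\Gamma\setminus\{0\}$, the nonreal numbers $\omega^ak$ form conjugate pairs. For each pair $z=\omega^ak$, $\bar z=\omega^bk$ with $\im z>0$, set
\begin{equation}\label{vdef}
\begin{pmatrix}v_{aa}&v_{ab}\\v_{ba}&v_{bb}\end{pmatrix}=\begin{pmatrix}1&0\\R&1\end{pmatrix}\begin{pmatrix}1&-\bar R\\0&1\end{pmatrix},\qquad R=\omega^{a-b}\rho(z)e^{\theta(\bar z)-\theta(z)}.
\end{equation}
The other entries of the jump matrix $v(x,t,k)$ are those of $I$. We call a function on $\C\setminus\Gamma$ \emph{regular} if it is analytic, extends continuously to each of the $2n$ closed sectors, and has an asymptotic power series at $0$ in each of them.

\begin{RHproblem}[RH problem for $m$]\label{RHm}
Find an $n\times n$ matrix function $m(x,t,\cdot)$ such that
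\begin{enumerate}[(a)]
\item $m$ is regular and $m_+=m_-v$ on $\Gamma\setminus\{0\}$;
\item $m=I+O(k^{-1})$ as $k\to\infty$.
\end{enumerate}
\end{RHproblem}

\begin{RHproblem}[RH problem for $M$]\label{RHM}
Find an $n\times n$ matrix function $M(x,t,\cdot)$ such that
\begin{enumerate}[(a)]
\item $PM$ is regular and $M_+=M_-v$ on $\Gamma\setminus\{0\}$;
\item as $k\to\infty$, $M=I+O(k^{-1})$ and $\nu_1\ad_J^a(M)=O(k^{-a-1})$ for $1\le a\le n-1$;
\item $M(x,t,k)=\cA M(x,t,\omega k)\cA^{-1}$.
\end{enumerate}
\end{RHproblem}

Thus $M$ may have a pole of order $n-1$ at the origin. Let $\cN_m$ and $\cN_M$ be the sets of $(x,t)\in\R^2$ at which the two problems are solvable.

Let $\hat\rho_j^{\,+}$ and $\hat\rho_j^{\,-}$ be the Taylor series at $0$, in powers of $z$, of $\rho$ on the upper and lower ray of $\Sigma_j$. For a formal series $g\in\C[[z]]$ define
\begin{equation}\label{rec}
g_1^\pm=g,\qquad g^\pm_{j+1}(z)=g_j^\pm(z)-\hat\rho_j^{\,\pm}(z)\,g_j^\mp(\omega^{\pm j}z),\quad 1\le j\le n-1 .
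\end{equation}
We call $\rho$ \emph{compatible} if $g_n^+=g_n^-$ for every $g$. Finally, let $C(q)$ be the lower unitriangular matrix of differential polynomials in $q$ defined by $\partial^{a-1}=\sum_bC(q)_{ab}A_{b-1}$.

\begin{theorem}[Miura correspondence in every order]\label{mainth}
Suppose that Assumption \ref{ass} holds.
\begin{enumerate}[$(a)$]
\item Each of the two RH problems has at most one solution. If $\rho$ is not compatible, then $\cN_m=\cN_M=\emptyset$.
\end{enumerate}
Suppose from now on that $\rho$ is compatible.
\begin{enumerate}[$(a)$]\setcounter{enumi}{1}
\item The set $\cN_M$ is open. On it, $\psi(x,t,z)=e^{\theta(z)}(\nu_1M(x,t,z))_n$ satisfies $L\psi=z^n\psi$ and $\psi_t=B\psi$ for a unique operator \eqref{L}. This operator has smooth real coefficients and solves \eqref{GD}.

\item Write $\psi\sim\sum_{b\ge1}y_b(x,t)z^{b-1}$ as $z\to0$ in $S_1$. Let $W_a$ be the Wronskian of $y_1,\dots,y_a$, with $W_0=1$. Then $W_n=1$ and
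$$\cN_m=\{(x,t)\in\cN_M:W_1\cdots W_{n-1}\ne0\}.$$
On $\cN_m$, the functions
\begin{equation}\label{qdef}
q_a=\lim_{k\to\infty}k\big((\nu_a-\nu_{a+1})m\big)_n=\partial\log\Big|\frac{W_a}{W_{a-1}}\Big|
\end{equation}
form a smooth real solution of \eqref{mGD} with Miura transform $L$, and
\begin{equation}\label{Mm}
M=P^{-1}C(q)P\,m.
\end{equation}

\item If $|\rho(z)|<1$ for all $z\ne0$, then $\cN_m=\cN_M=\R^2$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{proofsec}.
\end{proof}

\begin{remark}
The first expression in \eqref{qdef} uses only $m$ and the second only $M$, so \eqref{Mm} can be read in either direction. Part $(d)$ allows $|\rho|$ to tend to $1$ at the origin, as it does for generic initial data.
\end{remark}

We turn to the initial value problem. Let $\cL$ be the set of operators \eqref{L} with real Schwartz coefficients. For $L\in\cL$ and $\lambda\notin\R$, let $z_j\in S_j$ be the $n$th roots of $\lambda$. Choose solutions $\psi_j^\pm$ of $L\psi=\lambda\psi$ with $e^{-z_jx}\partial^b\psi_j^\pm\to z_j^b$ as $x\to\pm\infty$. The quotients of Wronskians
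\begin{equation}\label{Delta}
\Delta_j=\frac{W(\psi_1^+,\dots,\psi_j^+,\psi_{j+1}^-,\dots,\psi_n^-)}{W(e^{z_1x},\dots,e^{z_nx})},\qquad 0\le j\le n,
\end{equation}
depend only on $\lambda$, and $\Delta_0=\Delta_n=1$. We also view them as functions of $z$ through $\lambda=z^n$.

We call $L$ \emph{solitonless} if no $\Delta_j$ vanishes at a point $z\ne0$, boundary values included, or vanishes to infinite order at $z=0$. We call $L$ \emph{generic} if each $z^{j(n-j)}\Delta_j$ has a nonzero limit at $0$ in each sector. For $n=3$ these are the notions used in \cite{CL}; see Section \ref{bsqsec}.

\begin{theorem}[Range of the Miura map]\label{rangeth}
An operator $L\in\cL$ is solitonless if and only if it is the Miura transform of some $q\in C^\infty(\R,\R^n)$. In that case its reflection coefficient $\rho$, defined in Appendix \ref{app}, satisfies all the hypotheses of Theorem \ref{mainth}$(d)$. The resulting solution $L(t)$ of \eqref{GD} satisfies $L(0)=L$, and its coefficients are rapidly decreasing as $x\to\pm\infty$, locally uniformly in $t\in\R$.
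\end{theorem}
\begin{proof}
See Section \ref{rangesec}.
\end{proof}

Let $\cF(L)\subset C^\infty(\R,\R^n)$ be the set of all $q$ with Miura transform $L$, with the topology of locally uniform convergence of all derivatives. A matrix is \emph{totally nonnegative} if all its minors are nonnegative. Let $U_{\ge0}$ be the set of totally nonnegative lower unitriangular $n\times n$ matrices.

\begin{theorem}[Fibers of the Miura map]\label{fiberth}
Let $L\in\cL$ be solitonless and let $L(t)$ be as in Theorem \ref{rangeth}.
\begin{enumerate}[$(a)$]
\item Every $q\in\cF(L)$ is $O(1/x)$ as $x\to\pm\infty$. Exactly one element $q^+$ is rapidly decreasing at $+\infty$, and it is the one given by \eqref{qdef}. Exactly one element $q^-$ is rapidly decreasing at $-\infty$.
\item Let $h=C(q^+)^{-1}C(q^-)|_{x=0}$. Then $q\mapsto C(q^+)^{-1}C(q)|_{x=0}$ is a homeomorphism
$$\cF(L)\to\{g\in U_{\ge0}:g^{-1}h\in U_{\ge0}\}.$$
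\item The fiber $\cF(L)$ is a point if and only if it contains a Schwartz function. If $L$ is generic, it is homeomorphic to a closed ball of dimension $n(n-1)/2$. If $n=3$, it is an arc in all remaining cases.
\item Each element of $\cF(L)$ is the initial value of exactly one smooth solution of \eqref{mGD} on $\R^2$ with Miura transform $L(t)$.
\end{enumerate}
\end{theorem}
\begin{proof}
See Section \ref{fibersec}.
\end{proof}

Theorem \ref{introth} is contained in Theorems \ref{rangeth} and \ref{fiberth}.

\section{Properties of solutions of the jump condition}\label{scalarsec}
Assumption \ref{ass} is in force in Sections \ref{scalarsec}--\ref{proofsec}. To a scalar function $\chi$ on $\C\setminus\Gamma$ we attach the row $\vec\chi(k)=(\omega^j\chi(\omega^jk))_{j=1}^n$. Such rows are exactly the fixed points of the map $(\mathcal RF)(k)=\omega F(\omega k)\cA^{-1}$. Since $v(k)=\cA v(\omega k)\cA^{-1}$, this map preserves the jump condition.

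Let $\chi_j$ be the restriction of $\chi$ to $S_j$, extended to the boundary. Let $\cH$ be the space of regular $\chi$ that have no jump across $\R\setminus\{0\}$ and satisfy
\begin{equation}\label{jump}
\chi_{j+1}(z)=\chi_j(z)-\rho(z)\chi_j(\bar z),\qquad z\in\Sigma_j,\quad1\le j\le n-1 .
\end{equation}
Take $z\in\Sigma_j$ as in \eqref{vdef}. On the $+$ side of $\Gamma$, $z$ is approached from $S_j$ and $\bar z$ from $S_{j+1}$. On the $-$ side the roles are reversed. Writing \eqref{jump} at $z$ and at $\bar z$ shows that $\chi\in\cH$ if and only if $F=\vec\chi E^{-1}$ is a regular solution of $F_+=F_-v$.

The space $\cH$ does not depend on $(x,t)$. It is preserved by multiplication by $z^n$ and by $\chi\mapsto\overline{\chi(\bar z)}$. We call the fixed points of the latter map \emph{real}. We say that $\chi$ has \emph{degree} $d$ at $(x,t)$ if $e^{-\theta}\chi=cz^d(1+O(1/z))$ as $z\to\infty$ with $c\ne0$, and that it is \emph{monic} if $c=1$.

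A matrix $G$ is \emph{adapted} to a sector $D$ of $\C\setminus\Gamma$ if its diagonal entries are $1$ and, for $a\ne b$, $G_{ab}=0$ unless $\re\omega^ak<\re\omega^bk$ in $D$. The adapted matrices form a group and have determinant $1$.

\begin{lemma}[Behavior as $z\to0$]\label{zerolemma}
If $\chi\in\cH$ has the series $g$ in $S_1$, then its series in the upper and lower parts of $S_j$ are $g_j^+$ and $g_j^-$. In each sector $D$ the series of $\vec\chi$ is $\vec g\,\hat G_D$, where $\hat G_D$ is an adapted matrix of formal power series depending only on $\rho$. If $\rho$ is compatible, the matrices $E\hat G_DE^{-1}$ satisfy the jump condition as formal series.
\end{lemma}
\begin{proof}
On the upper and lower rays of $\Sigma_j$ we have $\bar z=\omega^{\pm j}z$, so \eqref{jump} gives \eqref{rec}. By induction,
$$g^\pm_{j+1}(z)=g(z)+\sum_{i=1}^jc^\pm_{ji}(z)\,g(\omega^{\pm i}z)$$
with power series $c_{ji}^\pm$ independent of $g$. For $z$ in the upper or lower part of $S_{j+1}$, the numbers $\omega^{\pm i}z$, $1\le i\le j$, are the roots of $z^n$ with real part less than $\re z$. This defines $\hat G_D$. If $\rho$ is compatible, the rows $\vec g\,\hat G_DE^{-1}$ satisfy the formal jump condition for every $g$. The choices $g=z^{a-1}$ give the rows of $P$ as $\vec g$, and $\det P\not\equiv0$.
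\end{proof}

\begin{lemma}[Bases]\label{basislemma}
Suppose that $\chi_1,\dots,\chi_n\in\cH$ are monic of degrees $0,\dots,n-1$ at some point $(x,t)$. (In this lemma the subscripts label different functions.) Let $Y_{ab}$ be the coefficient of $z^{b-1}$ in the series of $\chi_a$ in $S_1$. Then $\det(Y_{ab})_{a,b=1}^n=1$ and $\rho$ is compatible. Every $\chi\in\cH$ has the form $\sum_ac_a(z^n)\chi_a$ with entire $c_a$. If $e^{-\theta}\chi\to0$ at infinity, then $\chi=0$.
\end{lemma}
\begin{proof}
Take any $n$ elements of $\cH$. Write their series in $S_1$ as $\sum_{b=1}^n\mathcal Y_{ab}(z^n)z^{b-1}$, and let $N$ be the matrix of their rows. Since $\det v=1$, the function $\det N$ is entire. By Lemma \ref{zerolemma} its Taylor series is $\det\mathcal Y(k^n)\det P(k)$. Hence $\det N/\det P$ is an entire function of $k^n$.

For the given $\chi_a$ this quotient tends to $1$ at infinity, because $\det E=1$. It is therefore identically $1$, and $\det Y=\det\mathcal Y(0)=1$. So the series of the $\chi_a$ generate $\C[[z]]$ over $\C[[z^n]]$. They satisfy $g_n^+=g_n^-$, and \eqref{rec} is $\C[[z^n]]$-linear, so $\rho$ is compatible.

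Cramer's rule and the first paragraph give the entire functions $c_a$. If $e^{-\theta}\chi\to0$, they are polynomials by Liouville's theorem. The nonzero terms $c_a(z^n)\chi_a$ then have distinct nonnegative degrees, so there are none.
\end{proof}

Let $\cN$ be the set of $(x,t)$ at which the only $\chi\in\cH$ with $e^{-\theta}\chi\to0$ at infinity is $\chi=0$.

\begin{lemma}[Fredholm alternative]\label{dbarlemma}
Let $\rho$ be compatible.
\begin{enumerate}[$(a)$]
\item For each $(x,t)$, the jump condition has an analytic matrix solution $X$ that is smooth and invertible on each closed sector. Every $\chi\in\cH$ is smooth on the closed sectors. If $\chi\ne0$ and $e^{-\theta}\chi$ grows at most polynomially, then $\chi$ has a degree.
\item The set $\cN$ is open. At each point of $\cN$ there is a unique monic $\psi\in\cH$ of degree $0$. It is smooth in $(x,t)$, and $e^{-\theta}\psi\sim1+\sum_{i\geq 1}\gamma_iz^{-i}$ at infinity. This expansion and those at $0$ can be differentiated in $x$ and $t$.
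\item For $t$ in a compact set, $(x,t)\in\cN$ for all large $x$. The $\gamma_i$, and the Taylor coefficients at $0$ of $e^{-\theta}\psi-1$ in $S_1$, are rapidly decreasing as $x\to+\infty$, uniformly for such $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix $x_0$ and first take $x=x_0$. On each ray write $v=v_lv_u$ as in \eqref{vdef}. Then $v_l$ is adapted to the sector on the $-$ side and $v_u$ to the sector on the $+$ side. Let $\hat G_\pm$ be the series $E\hat G_DE^{-1}$ for these two sectors. By Lemma \ref{zerolemma}, $\hat G_-v_l=\hat G_+v_u^{-1}$ as formal series, so this series is adapted to both. Borel's lemma gives a smooth matrix $K$ on the ray that has this Taylor series, is adapted to both sectors, and equals $I$ for large $k$. Put $G_-=Kv_l^{-1}$ and $G_+=Kv_u$.

In each sector, take rapidly decreasing almost analytic extensions of the entries of $G_\pm-I$ from the two boundary rays, and glue them with a cutoff in $\arg k$. The two extensions have the same Taylor series at $0$, so the result is smooth on the closed sector. We obtain an adapted $G$ with $G_+=G_-v$, such that $G-I$ is rapidly decreasing and $\bar\partial G$ vanishes to infinite order on $\Gamma$. The choices can be made smoothly in $t$ on a compact interval. Making them for one ray and one sector in each orbit of $k\mapsto\omega k$, we also get $G(k)=\cA G(\omega k)\cA^{-1}$. For $x>x_0$, define $G$ by conjugating with $e^{(x-x_0)kJ}$.

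The matrix $\Omega=(\bar\partial G)G^{-1}$ is a Schwartz function of $k\in\C$ that depends smoothly on $(x,t)$. The conjugation multiplies its nonzero entries by factors of modulus at most $e^{-c(x-x_0)\operatorname{dist}(k,\Gamma)}$ with $c>0$. Since $\Omega$ vanishes to infinite order on $\Gamma$, it is rapidly decreasing as $x\to+\infty$ in every Schwartz seminorm. By Morera's theorem and elliptic regularity, a row $F$ is a regular solution of $F_+=F_-v$ if and only if $H=FG^{-1}$ is a smooth solution on $\C$ of
\begin{equation}\label{dbar}
\bar\partial H+H\Omega=0 .
\end{equation}

The form $\Omega\,d\bar k$ is smooth on the sphere and vanishes to infinite order at $\infty$. So \eqref{dbar} defines a holomorphic vector bundle on the sphere \cite{KM}, which is a sum of line bundles \cite{Gr}. Thus \eqref{dbar} has an invertible matrix solution $H_0$ such that $\diag(k^{-\kappa_a})H_0$ is smooth and invertible at $\infty$, for some integers $\kappa_a$. Its Taylor series there contains only powers of $1/k$. Put $X=H_0G$. Every regular row solution of polynomial growth is a polynomial row times $X$, and $(a)$ follows.

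Let $\mathcal C$ be the solid Cauchy transform, so that $\bar\partial\mathcal C=1$. The operator $\mathcal KH=\mathcal C(H\Omega)$ is compact on the space of continuous $\mathcal R$-invariant rows that vanish at infinity. Moreover $1+\mathcal K$ is injective there exactly when $(x,t)\in\cN$. Hence $\cN$ is open, and on it $H+\mathcal C(H\Omega)=\nu_1$ has a unique $\mathcal R$-invariant bounded solution, which is smooth in $(x,t,k)$. Define $\psi$ by $\vec\psi E^{-1}=HG$. Expanding the Cauchy kernel gives the series at infinity. As $x_0$ is arbitrary, this proves $(b)$.

Part $(c)$ follows from the decay of $\Omega$ and the Neumann series. For the statement about $S_1$, note that the column of $G$ belonging to the root of smallest real part is a column of $I$.
\end{proof}

\section{A vanishing lemma}\label{vansec}
Given $\alpha_1,\dots,\alpha_{n-1}\in\C$, put $\alpha_n=1$ and define polynomials by
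\begin{equation}\label{szego}
\Phi_1=1,\qquad\Phi_{j+1}(\zeta)=\Phi_j(\zeta)-\alpha_j\zeta^j\,\overline{\Phi_j(1/\bar\zeta)},\quad 1\le j\le n .
\end{equation}
This is the Szeg\H{o} recursion for reversed polynomials \cite{Si}. We have $\Phi_j(0)=1$ and $\deg\Phi_j\le j-1$. Let $\zeta_0=e^{-\pi i/n}$, and let $\Arg$ denote the principal argument.

\begin{lemma}\label{szegolemma}
Let $\rho$ be compatible and $|\rho|\le1$. For $j<n$ let $\alpha_j=\hat\rho_j^{\,+}(0)$. Then no $\Phi_j$ vanishes at $\zeta_0$, each quotient $\Phi_{j+1}(\zeta_0)/\Phi_j(\zeta_0)$ has positive real part, and
\begin{equation}\label{phase}
\sum_{j=1}^{n-1}\Arg\frac{\Phi_{j+1}(\zeta_0)}{\Phi_j(\zeta_0)}<\frac\pi2 .
\end{equation}
\end{lemma}
\begin{proof}
For $g=z^s$, the coefficient of $z^s$ in $g_j^+$ is $\Phi_j(\omega^s)$, and the one in $g_j^-$ is its conjugate. By compatibility $\Phi_n(\omega^s)$ is real, so $\Phi_{n+1}(\omega^s)=0$ for all $s$. Therefore $\Phi_{n+1}=1-\zeta^n$.

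Write $\Phi_{j+1}=\Phi_j(1-\alpha_j\beta_j)$. If $\Phi_j$ has no zero in the open unit disk, then $\beta_j$ is a finite Blaschke product with $\beta_j(0)=0$. Then $1-\alpha_j\beta_j$ has positive real part in the disk, and $\Phi_{j+1}$ has no zero there. By induction this holds for all $j$. Since $\prod_{j=1}^n(1-\alpha_j\beta_j)=1-\zeta^n$, continuation from $\zeta=0$ gives
$$\sum_{j=1}^n\Arg(1-\alpha_j\beta_j(\zeta))=\Arg(1-\zeta^n),\qquad|\zeta|<1 .$$
At $\zeta_0$ the product equals $2$. So no factor vanishes there, and each has argument in $(-\pi/2,\pi/2)$. Letting $\zeta\to\zeta_0$, the sum in \eqref{phase} equals $-\Arg(1-\beta_n(\zeta_0))<\pi/2$.
\end{proof}

\begin{lemma}[Vanishing lemma]\label{vanlemma}
Let $\rho$ be compatible, with $|\rho(z)|<1$ for $z\ne0$. Let $a\geq0$ be an integer. If $\chi\in\cH$ is $O(z^a)$ at $0$, and $e^{-\theta}\chi=o(z^a)$ at infinity for some $(x,t)$, then $\chi=0$.
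\end{lemma}
\begin{proof}
Replace $\chi$ by $z^{-a}e^{-\theta}\chi$ and $\rho$ by $(\bar z/z)^ae^{\theta(\bar z)-\theta(z)}\rho$. The new data are compatible, as one sees by applying \eqref{rec} for the old data to $z^ae^\theta g$. The other hypotheses are clearly preserved. So we may assume that $a=x=t=0$, and also that $\chi$ is real. Suppose $\chi\ne0$. By Lemma \ref{dbarlemma} it has a degree $d\le-1$.

\emph{Step 1: a winding number.} For real $\chi$, condition \eqref{jump} reads $\chi_{j+1}=\chi_j-\rho\overline{\chi_j}$. Suppose $\chi$ has no zero on $|z|=s$. Let $\Theta(s)$ be the increment of $\arg\chi$ along the upper semicircle from $-s$ to $s$, where crossing $\Sigma_j$ contributes
$$\Arg(\chi_{j+1}/\chi_j)=\Arg(1-\rho\overline{\chi_j}/\chi_j)\in(-\pi/2,\pi/2).$$
Since $\chi$ is real on $\R$, we have $\Theta(s)\in\pi\Z$. Fix $s_0$ so large that $\Theta(s_0)=-d\pi\ge\pi$.

\emph{Step 2: a perturbation.} Decompose the rows of the matrix $X$ of Lemma \ref{dbarlemma} into eigenvectors of $\mathcal R$. This writes each row as $\sum_{i=0}^{n-1}k^{-i}\vec\xi^{\,(i)}$ with $\xi^{(i)}\in\cH$. Write each $\xi^{(i)}$ as $\xi'+\sqrt{-1}\,\xi''$ with $\xi',\xi''$ real, and let $V$ be the real span of these finitely many functions. The invertibility of $X$ has two consequences.

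First, in no sector do all elements of $V$ have zero series at $0$. Second, for $z\in\Sigma_j$, $1\le j\le n-1$, the pairs $(\xi_j(z),\xi_{j+1}(\bar z))$ with $\xi\in V$ span $\C^2$. By \eqref{jump} so do the pairs $(\xi_j(z),\overline{\xi_j(z)})$, and hence $\xi\mapsto\xi_j(z)$ maps $V$ onto $\C$. The set of $(z,\xi)\in\Sigma_j\times V$ with $(\chi+\xi)_j(z)=0$ is thus a manifold of dimension $\dim V-1$. Its projection to $V$ has measure zero.

After adding a small element of $V$, we may therefore assume that $\chi$ has no zeros on $\Sigma_1,\dots,\Sigma_{n-1}$ and has a nonzero series at $0$ in every sector. This leaves $\Theta(s_0)$ unchanged, and the behavior at infinity is not used again.

\emph{Step 3: the argument principle.} Let $\varepsilon>0$ be small. Apply the argument principle in each sector of the upper half of the annulus $\varepsilon<|z|<s_0$, indenting around real zeros, near which $\chi$ is analytic. The two contributions along $\Sigma_j$ combine to the change of $\Arg(\chi_{j+1}/\chi_j)$. Summing gives
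$$\Theta(\varepsilon)-\Theta(s_0)=2\pi N_++\pi N_0\ge0,$$
where $N_+$ and $N_0$ count the zeros in the annulus with $\im z>0$ and $\im z=0$. Hence $\Theta(\varepsilon)\ge\pi$.

\emph{Step 4: comparison at the origin.} We may assume $\chi(-\varepsilon)>0$. On each of the $n$ arcs of the semicircle of radius $\varepsilon$ we have $\chi=cz^l(1+o(1))$ with $c\neq0$ and $l\ge0$. So for small $\varepsilon$ the increment of $\arg\chi$ on each arc is less than $\pi/(2n)$.

Now let $\alpha_j$ be the value of $\rho$ where this semicircle meets $\Sigma_j$, and define $\Phi_j$ by \eqref{szego}. Consider the function on the semicircle equal to $\Phi_j(\zeta_0)(-z)^{-1/2}$ in $S_j$. It is positive at $-\varepsilon$, and its argument increases by exactly $\pi/(2n)$ on each arc. It obeys the same crossing rule as $\chi$, because the conjugate of $(-z)^{-1/2}$ is $\zeta_0^j(-z)^{-1/2}$ on the upper ray of $\Sigma_j$. The real-linear map $\xi\mapsto\xi-\alpha_j\bar\xi$ has determinant $1-|\alpha_j|^2>0$, so its action $\varphi\mapsto\varphi+\Arg(1-\alpha_je^{-2i\varphi})$ on arguments is increasing. Comparing arc by arc, we get
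$$\Theta(\varepsilon)\le\frac\pi2+\sum_{j=1}^{n-1}\Arg\frac{\Phi_{j+1}(\zeta_0)}{\Phi_j(\zeta_0)} .$$
The $\Phi_j$ depend continuously on the $\alpha_j$. By Lemma \ref{szegolemma}, the right-hand side tends to a limit less than $\pi$ as $\varepsilon\to0$. This contradicts Step 3.
\end{proof}

\section{Proof of Theorem \ref{mainth}}\label{proofsec}
We first recall the classical description of factorizations. A flag $F=(F_1\subset\dots\subset F_n)$ in the real kernel of $L$, with $\dim F_a=a$, has Wronskians $W_a^F=W(F_a)$, defined up to constant factors. On an interval, factorizations \eqref{miura} correspond bijectively to flags whose Wronskians have no zeros. The correspondence is
\begin{equation}\label{frob}
F_a=\ker A_a,\qquad q_a=\partial\log|W_a^F/W_{a-1}^F| .
\end{equation}
The next lemma is also known (cf.\ \cite{GRUW}).

\begin{lemma}\label{flowlemma}
Let $L(t)$ solve \eqref{GD} on a rectangle, and let $y_1,\dots,y_n$ be a basis of $\ker L(t)$ with $\partial_ty_b=By_b$. A smooth $q$ with Miura transform $L(t)$ solves \eqref{mGD} if and only if its flag is constant in this basis.
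\end{lemma}
\begin{proof}
Equation \eqref{mGD} is equivalent to $\partial_tA_a+A_aB=B_aA_a$ for all $a$. If this holds, then $\partial_t-B$ preserves $\ker A_a$, so the flag is constant. Conversely, if the flag is constant, then $\partial_tA_a+A_aB$ annihilates $\ker A_a$. It therefore equals $B'A_a$ for a differential operator $B'$. Since $(\partial_tA_a)A_a^{-1}$ has negative order, $B'=(A_aBA_a^{-1})_+=B_a$.
\end{proof}

\subsection*{Proof of $(a)$}
A solution $m$ has determinant $1$ and is unique, by Liouville's theorem. Hence $m(k)=\cA m(\omega k)\cA^{-1}$. Since $P(k)\cA=\omega P(\omega k)$, the rows of $PmE$ are fixed by $\mathcal R$. It follows that $m$ solves RH problem \ref{RHm} if and only if these rows are $\vec\phi^{\,(0)},\dots,\vec\phi^{\,(n-1)}$, where
\begin{equation}\label{phi}
\phi^{(a)}\in\cH\ \text{ is monic of degree $a$ and is $O(z^a)$ at $0$.}
\end{equation}
Likewise, $M$ solves RH problem \ref{RHM} if and only if the rows of $PME$ are $\vec\chi^{\,(0)},\dots,\vec\chi^{\,(n-1)}$, where $\chi^{(a)}\in\cH$ is monic of degree $a$ and
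\begin{equation}\label{norm}
e^{-\theta}\sum_{b=0}^a\binom ab(-z)^{a-b}\chi^{(b)}=O(1/z),\qquad z\to\infty,\quad1\le a\le n-1 .
\end{equation}
Indeed, $\nu_1J^b=\nu_{b+1}$, so the row attached to the left-hand side is $k^a\nu_1\ad_J^a(M)$.

If either problem is solvable at $(x,t)$, Lemma \ref{basislemma} shows that $\rho$ is compatible and $(x,t)\in\cN$. Then $\chi^{(0)}$ is unique, and \eqref{norm} determines the other $\chi^{(a)}$ one after another. So $M$ is unique.

\subsection*{Proof of $(b)$}
On $\cN$, take $\psi$ from Lemma \ref{dbarlemma}. It is real by uniqueness. The functions $\chi^{(b)}=\partial^b\psi\in\cH$ are monic of degree $b$. They satisfy \eqref{norm}, whose left-hand side becomes $\partial^a(e^{-\theta}\psi)$. Thus $\cN_M=\cN$, this set is open, and $\psi$ is the function in the theorem.

The elements $z^n\psi$ and $\psi_t$ of $\cH$ are monic of degrees $n$ and $p$. Subtracting suitable multiples of the $\partial^b\psi$ leaves elements $\chi$ with $e^{-\theta}\chi\to0$, and these vanish. Hence $z^n\psi=L\psi$ and $\psi_t=B\psi$ for unique differential operators $L$ and $B$, with smooth real coefficients. Put $T=1+\sum_i\gamma_i\partial^{-i}$. The expansion at infinity gives $L=T\partial^nT^{-1}$ and $B=L^{p/n}+T_tT^{-1}$. So $L$ has the form \eqref{L}, $B=(L^{p/n})_+$, and $L_t=[T_tT^{-1},L]=[B,L]$.

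\subsection*{Proof of $(c)$}
We have seen that $\cN_m\subset\cN=\cN_M$. On $\cN_M$, expansion at $z=0$ gives $Ly_b=0$ and $\partial_ty_b=By_b$ for $b\le n$. By Lemma \ref{basislemma}, the matrix $Y=(\partial^{a-1}y_b)_{a,b=1}^n$ has determinant $W_n=1$.

The families $\phi^{(a)}\in\cH$ that are monic of degrees $a=0,\dots,n-1$ are exactly those with $(\partial^a\psi)_a=C(\phi^{(a)})_a$ for a lower unitriangular matrix $C$. By Lemma \ref{zerolemma}, an element of $\cH$ that is $O(z^a)$ in $S_1$ is $O(z^a)$ in all sectors. So \eqref{phi} holds if and only if $C^{-1}Y$ is upper triangular. As $Y$ is invertible, such a $C$ exists if and only if all its leading principal minors $W_a$ are nonzero. This identifies $\cN_m$.

On $\cN_m$ define $q$ by the second expression in \eqref{qdef}. By \eqref{frob} and Lemma \ref{flowlemma}, $q$ has Miura transform $L$ and solves \eqref{mGD}. Since $A_a$ annihilates $y_1,\dots,y_a$, we have $\phi^{(a)}=A_a\psi$ and $C=C(q)$. This is \eqref{Mm}. Finally, write $A_a\psi=e^\theta z^a(1+\mu_a/z+\cdots)$ for $0\le a\le n$. Applying $\partial-q_a$ to $A_{a-1}\psi$ gives $q_a=\mu_{a-1}-\mu_a$. Also $(\nu_{a+1}m)_n=1+\mu_a/k+\cdots$, including for $a=n$ because $A_n\psi=z^n\psi$. This gives the first expression in \eqref{qdef}.

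\subsection*{Proof of $(d)$}
Lemma \ref{vanlemma} with $a=0$ gives $\cN_M=\cN=\R^2$. Suppose $W_a(x,t)=0$. Then a nontrivial combination of $\psi,\dots,\partial^{a-1}\psi$ is $O(z^a)$ at $0$. It is nonzero and has degree less than $a$, contrary to Lemma \ref{vanlemma}. Hence $\cN_m=\R^2$. \qed

\section{Proof of Theorem \ref{rangeth}}\label{rangesec}
We use the facts (D1)--(D3) of Appendix \ref{app}. For $L\in\cL$, the kernel has bases $y_b^\pm$ such that $y_b^\pm-x^{b-1}/(b-1)!$ is rapidly decreasing as $x\to\pm\infty$. Let $F^\pm$ be their flags.

For any flag $F$, the space $F_a$ has a basis that agrees, up to rapidly decreasing terms at $+\infty$, with polynomials of distinct degrees. The same is true at $-\infty$. Hence
\begin{equation}\label{Wasym}
W_a^F=c_a^\pm x^{d_a^\pm}(1+O(1/x)),\qquad x\to\pm\infty,\quad c^\pm_a\ne0 .
\end{equation}
This can be differentiated, and $d_a^\pm=0$ exactly when $F_a=F_a^\pm$. In particular, every $q\in\cF(L)$ is $O(1/x)$, together with its derivatives.

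For $q\in\cF(L)$ put $[y]_q=(A_0y,\dots,A_{n-1}y)^T$. The equation $Ly=\lambda y$ is equivalent to
\begin{equation}\label{system}
\partial[y]_q=(\diag q+\Lambda_\lambda)[y]_q,
\end{equation}
where $\Lambda_\lambda$ has ones on the superdiagonal, $\lambda$ in position $(n,1)$, and zeros elsewhere. Let $\sigma=\diag(1,-1,1,\dots)$. Reversing $x$ and conjugating by $\sigma$ replaces the matrix in \eqref{system} by $-\diag q+\Lambda_{(-1)^n\lambda}$.

\subsection{Solitonless operators factorize}
Let $L$ be solitonless. On $\Sigma_j$ the functions $\Delta_{j\pm1}$ are real, have no zeros, and tend to $1$. So they are positive, and (D2) gives $|\rho|<1$. On each closed ray, $\rho$ is a bounded quotient of smooth functions whose denominator vanishes at most at $0$, and to finite order. Hence $\rho$ is smooth up to $0$, and Assumption \ref{ass} holds.

By (D3), the functions $\partial^b\psi(x,\cdot)$ have asymptotic Laurent series at $0$ in each sector. In $S_1$ we have $\psi=\psi_1^+$, so no negative powers occur there. By the recursion \eqref{rec}, none occur anywhere. Thus $\partial^b\psi(x,\cdot)$ belongs to $\cH$ and is monic of degree $b$ at $(x,0)$. Lemma \ref{basislemma} shows that $\rho$ is compatible.

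Theorem \ref{mainth}$(d)$ now applies. By uniqueness it returns $\psi$, and hence $L$, at $t=0$. By Theorem \ref{mainth}$(c)$, $L$ is a Miura transform.

\subsection{Operators that factorize are solitonless}
Let $q\in\cF(L)$ and $1\le j\le n-1$.

\emph{Nonreal $\lambda$.} We use a sign count of Budan--Fourier type. Suppose $\Delta_j=0$. Then $Ly=\lambda y$ has a solution that is asymptotic, with its derivatives, to nonzero multiples of $e^{z_\pm x}$ as $x\to\pm\infty$. Here $z_\pm^n=\lambda$ and $\re z_+<\re z_-$, so $|\arg z_+|>|\arg z_-|$.

Extend $q_a$ periodically in $a$, and set $\eta_0=y$ and $\eta_a=(\partial-q_a)\eta_{a-1}$. Then $\eta_{a+n}=\lambda\eta_a$. For large $s$, all the ratios $\eta_a/\eta_{a-1}$ at $x=\pm s$ are as close to $z_\pm$ as we wish. Fix such an $s$, and multiply $y$ by a constant so that no $f_a=\re\eta_a$ vanishes at $\pm s$. Let $\tau_a(x)=1$ if $f_{a-1}(x)f_a(x)<0$, and $\tau_a(x)=0$ otherwise. A sign change occurs each time the sequence $\eta_a$ crosses the imaginary axis. Hence
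\begin{equation}\label{signs}
\sum_{a=1}^{N}\big(\tau_a(s)-\tau_a(-s)\big)\to+\infty\qquad\text{as }N\to\infty .
\end{equation}

Let $Z_a$ be the number of zeros of $f_a$ in $[-s,s]$, with multiplicity. Rolle's theorem, applied to $e^{-\int q_a}f_{a-1}$, gives
$$Z_a\ge Z_{a-1}+\tau_a(s)-\tau_a(-s).$$
Indeed, if $Z_{a-1}\ge1$, then $f_a$ has at least $Z_{a-1}-1$ zeros between the extreme zeros of $f_{a-1}$. It has one more to the left if $\tau_a(-s)=0$, and one more to the right if $\tau_a(s)=1$. The case $Z_{a-1}=0$ is clear. By \eqref{signs}, $Z_{ln}\to\infty$ as $l\to\infty$. But each $f_{ln}=\re(\lambda^ly)$ is a nontrivial solution of $(L-\lambda)(L-\bar\lambda)f=0$. Such solutions have a uniformly bounded number of zeros in $[-s,s]$, a contradiction.

\emph{Real $\lambda$ with $(-1)^{n-j}\lambda<0$.} Here $\re z_j<\re z_{j+1}$, and $\{z_1,\dots,z_j\}$ is closed under conjugation. Let $\xi(x)$ and $\eta(x)$ be the products
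$$[\psi_1^+]_q\wedge\dots\wedge[\psi_j^+]_q\quad\text{and}\quad[\psi_{j+1}^-]_q\wedge\dots\wedge[\psi_n^-]_q,$$
each divided by the Vandermonde determinant of its roots. Both are real.

The system induced by \eqref{system} on $\bigwedge^{n-j}\R^n$ is irreducible, and its nonzero off-diagonal entries are $1$ and $(-1)^{n-j-1}\lambda>0$. As $x\to-\infty$, the direction of $\eta$ tends to an eigenvector of the system with $q=0$. It belongs to the eigenvalue of largest real part and has first component $1$. By the Perron--Frobenius theorem it is positive, so $\eta(x)$ is positive for all $x$. The same argument for the reversed system shows that all components of $\sigma\xi(x)$ have one sign. Therefore
$$|\xi\wedge\eta|=\sum_{|I|=j}|\xi_I|\,\eta_{I^c}>0 .$$
So $\Delta_j\ne0$ on this half-line. Being real and tending to $1$, it is positive there.

By (D1), $\xi(0)$ and $\eta(-1)$ have nonzero limits as $\lambda\to0$. By irreducibility and Picard iteration, all entries of the propagator taking $\eta(-1)$ to $\eta(0)$ are at least $c|\lambda|^K$ for $|\lambda|\le1$, with constants $c,K>0$. Hence $|\xi\wedge\eta|\ge c'|\lambda|^K$ for small $|\lambda|$, and $\Delta_j$ does not vanish to infinite order at $0$.

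\emph{Real $\lambda$ with $(-1)^{n-j}\lambda>0$.} Here $\lambda=z^n$ with $z\in\Sigma_j$. By (D2) and the previous case, $|\Delta_j|^2\ge\Delta_{j-1}\Delta_{j+1}>0$. This shows that $L$ is solitonless.

\subsection{Decay of $L(t)$}\label{decaysec}
Let $p_b(x,t)$ be the coefficient of $z^{b-1}$ in $e^\theta$. Lemma \ref{dbarlemma}$(c)$ and the formula $L=T\partial^nT^{-1}$ show that the coefficients of $L(t)$, and the differences $y_b-p_b$, are rapidly decreasing as $x\to+\infty$, locally uniformly in $t$.

For the other end, let $\check L$ be the image of $(-1)^nL$ under $x\mapsto-x$. It factorizes, so it is solitonless. Let $\check\psi$ and $\check\cH$ be the associated objects, and put $\delta=\Delta_{j-1}/\Delta_j$ on $S_j$. We claim that
\begin{equation}\label{reflect}
\check\psi(x,(-1)^pt,z)=\delta(-z)\,\psi(-x,t,-z).
\end{equation}
For $t=0$ this follows from (D3). For general $t$, Lemma \ref{basislemma} writes $\psi(-x,t,\cdot)$ as a combination of the $\partial^b\psi(0,0,\cdot)$, with coefficients entire in $z^n$. So the right-hand side of \eqref{reflect} is a combination of the same kind of the $\partial^b\check\psi(0,0,\cdot)$, and it lies in $\check\cH$. It is monic of degree $0$ at $(x,(-1)^pt)$, which proves the claim.

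Applying the first paragraph to $\check L$ gives the decay of $L(t)$ as $x\to-\infty$. It also shows that the first $n$ Taylor coefficients of $\delta\psi$ in $S_n$ differ from $p_1,\dots,p_n$ by terms that are rapidly decreasing as $x\to-\infty$. They form a basis of $\ker L(t)$ and solve $y_t=By$, so they are related to $y_1,\dots,y_n$ by a constant matrix. \qed

\section{Proof of Theorem \ref{fiberth}}\label{fibersec}
The flag of an invertible matrix consists of the spans of its initial columns. The \emph{standard} flag is that of $I$, and the \emph{reverse} flag is that of $(e_n,\dots,e_1)$. Lusztig's totally nonnegative flag variety $\Fl$ is the closure of the set of flags of invertible totally nonnegative matrices \cite{Lu}. It is preserved by such matrices, and the Pl\"ucker coordinates of each subspace of such a flag have one sign. It contains the reverse flag, which is the limit of the flags of $e^{s\Lambda_0^T}$ as $s\to\infty$. It is homeomorphic to a closed ball of dimension $n(n-1)/2$ \cite{GKL}.

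An invertible totally nonnegative matrix is the product of an element of $U_{\ge0}$ and an upper triangular matrix \cite{Pi}. Together with Jacobi's formula for the minors of an inverse, this shows that for lower unitriangular $g$,
\begin{equation}\label{tnn}
\text{the flag of $g$ lies in }\Fl\iff g\in U_{\ge0}\iff\sigma g^{-1}\sigma\in U_{\ge0}.
\end{equation}

For a flag $F$ in $\ker L$ and $q\in\cF(L)$, let $[F]_q(x)$ be the image of $F$ under $y\mapsto[y]_q(x)$. The first Pl\"ucker coordinate of its $a$th subspace is $W_a^F(x)$. If $F$ is the flag of $\tilde q\in\cF(L)$, then $[F]_{\tilde q}$ is the standard flag, so $[F]_q$ is the flag of $C(q)^{-1}C(\tilde q)$.

\begin{lemma}\label{poslemma}
Let $L\in\cL$, $q\in\cF(L)$ and $x\in\R$.
\begin{enumerate}[$(a)$]
\item If $[F]_q(x)\in\Fl$, then no $W_a^F$ vanishes on $(x,\infty)$. If $\sigma[F]_q(x)\in\Fl$, then no $W_a^F$ vanishes on $(-\infty,x)$.
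\item The flags $[F^-]_q(x)$ and $\sigma[F^+]_q(x)$ lie in $\Fl$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $\lambda=0$, the systems induced by \eqref{system} on exterior powers have nonnegative off-diagonal entries. Each index set of size $a$ is linked to $\{1,\dots,a\}$ by a chain of positive entries. Hence the forward propagator is totally nonnegative, and its minors with rows $1,\dots,a$ are positive. The same holds for the backward propagator conjugated by $\sigma$. The Cauchy--Binet formula gives $(a)$.

Let $O^s$ be the flag for which $[O^s]_q(s)$ is the reverse flag. It orders solutions by their vanishing at $s$ and does not depend on $q$. By the above, $[O^s]_q(x)\in\Fl$ for $s<x$ and $\sigma[O^s]_q(x)\in\Fl$ for $s>x$. It remains to show that $O^s\to F^\pm$ as $s\to\pm\infty$.

The Wronskian matrix of the basis $y^\pm$ at $s$ is $e^{s\Lambda_0}$ up to rapidly decreasing terms. In this basis, $O^s$ is therefore the image of the reverse flag under $\diag(s^{-1},\dots,s^{-n})(e^{-\Lambda_0}+o(1))$. The upper right corner minors of $e^{-\Lambda_0}$ are nonzero, so the second factor produces the flag of a bounded lower unitriangular matrix. The first factor contracts such flags to the standard flag.
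\end{proof}

\subsection*{Proof of $(a)$ and $(b)$}
By Theorem \ref{rangeth}, $\cF(L)\neq\emptyset$. Lemma \ref{poslemma}, applied at all $x$, shows that the Wronskians of $F^\pm$ have no zeros. Let $q^\pm$ be the corresponding factorizations. Part $(a)$ now follows from \eqref{frob}, \eqref{Wasym} and Section \ref{decaysec}.

Let $q\in\cF(L)$ and $g=C(q^+)^{-1}C(q)$. Then $[F^+]_q$ is the flag of $g^{-1}$, and $[F^-]_q(0)$ is the flag of $g(0)^{-1}h$. Lemma \ref{poslemma}$(b)$ and \eqref{tnn} give
\begin{equation}\label{gx}
g(x)\in U_{\ge0}\ \text{ for all }x,\qquad g(0)^{-1}h\in U_{\ge0}.
\end{equation}
Conversely, let $g$ and $g^{-1}h$ lie in $U_{\ge0}$. Define $F$ by requiring $[F]_{q^+}(0)$ to be the flag of $g$. Its Wronskians are nonzero at $0$, and on $(0,\infty)$ by Lemma \ref{poslemma}$(a)$. Moreover $\sigma[F]_{q^-}(0)$ is the flag of $\sigma h^{-1}g\sigma\in U_{\ge0}$, so they are nonzero on $(-\infty,0)$ as well. Thus $F$ defines an element of $\cF(L)$. The two maps are mutually inverse and continuous.

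\subsection*{Proof of $(c)$}
The set in $(b)$ contains $I$ and $h$. If $h=I$, it reduces to $I$, since $g$ and $g^{-1}$ both have nonnegative entries. So the fiber is a point exactly when $q^+=q^-$. By $(a)$, this happens exactly when it contains a Schwartz function.

Identify $\cF(L)$ with a set of flags by \eqref{frob}. By \eqref{gx} and Lemma \ref{poslemma}$(a)$,
\begin{equation}\label{intersect}
\cF(L)=\bigcap_{x\in\R}\{F:[F]_{q^+}(x)\in\Fl\}.
\end{equation}
The sets on the right shrink as $x\to-\infty$, because the forward propagator preserves $\Fl$. Use coordinates in the basis $y^+$. The matrix with columns $[y_b^+]_{q^+}(x)$ is upper triangular with positive diagonal. So the set indexed by $x$ is $Q_x\Fl$, where $Q_x$ is the unique upper unitriangular matrix that takes the reverse flag to $O^x$.

If $L$ is generic, then $F_j^+\cap F^-_{n-j}=0$ for all $j$, by (D1). Hence $F^-$ is the image of the reverse flag under an upper unitriangular matrix $Q$. Since $O^x\to F^-$, we have $Q_x\to Q$ as $x\to-\infty$. If $F\in Q_x\Fl$ for all $x$, then $Q^{-1}F\in\Fl$, because $\Fl$ is closed. Conversely, $Q_s\Fl\subset Q_x\Fl$ for $s<x$, and letting $s\to-\infty$ gives $Q\Fl\subset Q_x\Fl$. Thus $\cF(L)=Q\Fl$, a closed ball of dimension $n(n-1)/2$.

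Now let $n=3$ and $h=gg'$. Denote the entries in positions $(2,1)$, $(3,2)$, $(3,1)$ of $h$, $g$, $g'$ by $(a,b,c)$, $(\alpha,\beta,\gamma)$, $(\alpha',\beta',\gamma')$. We have $g\in U_{\geq0}$ exactly when $\alpha,\beta,\gamma,\alpha\beta-\gamma\ge0$. Also $a=\alpha+\alpha'$, $b=\beta+\beta'$, and
$$c=\gamma+\beta\alpha'+\gamma',\qquad ab-c=(\alpha\beta-\gamma)+\alpha\beta'+(\alpha'\beta'-\gamma').$$
If $L$ is not generic, then $c=0$ or $c=ab$. In the first case the factorizations are given by $\gamma=0$ and the pairs $(\alpha,\beta)\in[0,a]\times[0,b]$ with $\beta(a-\alpha)=0$. In the second they are given by $\gamma=\alpha\beta$ and the pairs with $\alpha(b-\beta)=0$. Either set consists of two adjacent sides of a possibly degenerate rectangle. It is an arc unless $h=I$.

\subsection*{Proof of $(d)$}
Take a flag $F\in\cF(L)$ and keep it constant in the basis $y_b(x,t)$. By Lemma \ref{flowlemma}, it suffices to show that $\mathcal T=\{t:F\in\cF(L(t))\}$ equals $\R$. This set contains $0$. It is closed by \eqref{intersect}, applied to $L(t)$, for which $q^+$ is the smooth function \eqref{qdef}.

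The leading term of $p_b$ in $x$ does not depend on $t$. By Section \ref{decaysec}, \eqref{Wasym} therefore holds locally uniformly in $t$, with $c_a^\pm$ and $d_a^\pm$ independent of $t$. For $t$ in a compact interval, the zeros of the $W_a^F$ are thus confined to a compact set. Hence $\mathcal T$ is also open. \qed

\section{The Boussinesq equation and examples}\label{bsqsec}
\subsection{The case $n=3$, $p=2$}
Put
$$L=\partial^3+2u\partial+u_x+w,\qquad q_a=2\re\big(\omega^a(1-\omega)\mathsf q\big).$$
Then $B=\partial^2+\frac43u$, and \eqref{GD} is \eqref{bsq}. The coefficient of $\partial$ in \eqref{miura} gives
$$2u=-\tfrac12\sum q_a^2-\partial(q_1-q_3)=-9|\mathsf q|^2-6\re(\omega\mathsf q_x).$$
Equation \eqref{mGD} reads $\partial_tq_a=\partial\big(\frac13\partial q_a+\frac23\partial q_{a-1}+q_a^2-\frac13\sum q_b^2\big)$, which is \eqref{mbsq}. The matrix \eqref{vdef} is the jump matrix of \cite{CL} when
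$$\rho(\omega k)=\omega\,\overline{r_1(k)}\quad(k>0),\qquad\rho(\omega^2k)=-\omega^2\,\overline{r_2(k)}\quad(k<0).$$

Write $M=I+M^{(1)}/k+M^{(2)}/k^2+\cdots$. Given the symmetry, condition (b) of RH problem \ref{RHM} says that $M^{(1)}$ is diagonal and $M_{12}^{(2)}+M_{13}^{(2)}=0$. This is the normalization of \cite{CL}. The conjugation symmetry imposed there holds because $\psi$ is real.

Suppose that $\rho$ is compatible, $r_1(0)=\omega$ and $r_2(0)=1$. For a series $g$ with real coefficients, \eqref{rec} gives $g_2^+=cz+O(z^2)$ and $g_3^+=(c+\omega\bar c)z+O(z^2)$. The number $c+\omega\bar c$ lies in $e^{\pi i/3}\R$ and is real by compatibility, so it vanishes. Thus every element of $\cH$ is $O(z^{j-1})$ in $S_j$. The $j$th column of $PM$ is then $O(k^{j-1})$ for $0\le\arg k\le\pi/3$, and multiplication by $P^{-1}$ gives the pole structure prescribed in \cite{CL}. So the correspondence of \cite{CL} is the direction from $m$ to $M$ of Theorem \ref{mainth} in this special case.

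In terms of the scattering matrices $s$ and $s^A$ of \cite{CL,CL22}, we have $\Delta_1=s_{11}$ and $\Delta_2=s_{11}^A$. Solitonless data are defined there by the absence of zeros with $k\ne0$. This already excludes zeros of infinite order at $0$. Indeed, (D2) then gives $0<\Delta_1\le|\Delta_2|^2$ on $\Sigma_2$ and $|s_{12}|\le|s_{11}|$ for $k>0$. If $\Delta_1$ or $\Delta_2$ vanished to infinite order, so would $s_{11}$ and $s_{12}$. By the rotation and conjugation symmetries, the whole formal expansion of $s$ at $0$ would vanish, although its determinant is $1$.

\begin{remark}
Uniqueness for the row-vector RH problem of \cite{CL22} was established there only in special cases. It now holds for all solitonless data. Since $m$ exists, any bounded row solution $F$ tending to $\nu_1$ satisfies $Fm^{-1}=\nu_1$ by Liouville's theorem.
\end{remark}

In the examples, $U\ge0$ is any nonzero Schwartz function. The solutions $f_\pm$ of $f''=Uf$ with $f_\pm\to1$ as $x\to\pm\infty$ are positive and linearly independent.

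\subsection{Example 1}
Take $u=-2U$ and $w=0$ at $t=0$. The kernel of $L$ has the basis $f_+^2$, $f_+f_-$, $f_-^2$. In this basis $F^+$ and $F^-$ are the standard and reverse flags, and $q^\pm=(2,0,-2)f_\pm'/f_\pm$. So $L$ is solitonless and generic. Its fiber is the three-dimensional ball of flags that are totally nonnegative in this basis. The solution of \eqref{mbsq} produced in \cite{CL} corresponds to the single point $q^+$ of this ball.

\subsection{Example 2}
Take $u=-U/2$ and $w=u_x$ at $t=0$, so that $L=\partial(\partial^2-U)$. Then $q^\pm=(1,-1,0)f_\pm'/f_\pm$, and $h-I$ has a single nonzero entry, in position $(2,1)$. The fiber is the arc
$$q=(1,-1,0)\,\partial\log\big((1-s)f_++sf_-\big),\qquad0\le s\le1 .$$
Here $F_1^-\subset F_2^+$, so $\Delta_2=O(1/z)$ by (D1), and $\psi=\psi_3^-/\Delta_2$ is not $O(z^2)$ in $S_3$. Therefore $(r_1(0),r_2(0))\ne(\omega,1)$, and these data lie outside the scope of \cite{CL}.

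\appendix
\section{The direct scattering problem}\label{app}
We list the standard facts on $L\in\cL$ that are used above; see \cite[Part I]{BDT}, and \cite{CL22} for $n=3$. We have rotated the spectral plane of \cite{BDT} and normalized at $+\infty$. Let $N=n(n-1)/2$.

\smallskip\noindent\textbf{(D1)} Identify solutions with their Cauchy data at $x$. The products $\psi_1^+\wedge\dots\wedge\psi_j^+$ and $\psi_{j+1}^-\wedge\dots\wedge\psi_n^-$ solve Volterra equations. They are analytic in $z\notin\Gamma$ and smooth on each closed sector, origin included. For $z\ne0$ in a closed sector, they are asymptotic to the corresponding products of exponentials as $x\to+\infty$ and $x\to-\infty$, respectively. After division by the Vandermonde determinants of their roots, they tend to $y_1^+\wedge\dots\wedge y_j^+$ and $y_1^-\wedge\dots\wedge y_{n-j}^-$ as $z\to0$. Consequently $z^{j(n-j)}\Delta_j$ is smooth on each closed sector, and it is nonzero at $0$ exactly when $F_j^+\cap F_{n-j}^-=0$. As $z\to\infty$, $\Delta_j=1+O(1/z)$.

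\smallskip\noindent\textbf{(D2)} On $\Sigma_j$, $1\le j\le n-1$, the functions $\Delta_{j\pm1}$ are real and have no jump. Let $b_j$ be the quotient \eqref{Delta} formed with boundary values of the two products taken from opposite sides. The three-term Pl\"ucker relation gives
$$|\Delta_j|^2=\Delta_{j-1}\Delta_{j+1}+|b_j|^2 .$$
The function $z^Nb_j$ is smooth on the closed rays and rapidly decreasing.

\smallskip\noindent\textbf{(D3)} Suppose no $\Delta_j$ vanishes for $z\ne0$. For $z\in S_j$ there is a unique solution $\psi(x,z)$ of $L\psi=z^n\psi$ such that $e^{-zx}\psi$ is bounded and tends to $1$ as $x\to+\infty$. The limit as $x\to-\infty$ is $\Delta_j/\Delta_{j-1}$. The functions $z^N\Delta_{j-1}\partial^b\psi$ are bilinear in products of the kind in (D1), so they are analytic in $S_j$ and smooth on its closed sectors. As $z\to\infty$, $e^{-zx}\partial^b\psi=z^b(1+O(1/z))$. The function $\psi$ has no jump across $\R\setminus\{0\}$ and satisfies \eqref{jump} with a coefficient $\rho$ independent of $x$. This $\rho$ is the \emph{reflection coefficient} of $L$. It obeys $\rho(\bar z)=\overline{\rho(z)}$, and on $\Sigma_j$ it equals, up to sign, $b_j$ divided by a boundary value of $\Delta_j$.

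\smallskip
None of these statements needs genericity. Smoothness at the origin holds because, in terms of Cauchy data, the Volterra kernels and their $z$-derivatives grow at most polynomially in $x$ for bounded $z$. The estimates at infinity concern only large $z$, where every $\Delta_j$ is close to $1$.

\end{document}
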